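\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dbar}{\overline\partial}
\newenvironment{claim}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\makeatletter\tagsleft@true\makeatother

\title{\bf An elementary proof of Demailly's converse\\ to the Andreotti-Grauert theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Demailly proved that the volume of a line bundle on a projective manifold is the infimum of its Morse integrals of index $0$, and that all holomorphic Morse inequalities are sharp on projective surfaces. We give short proofs of both theorems. For the volume, the metrics are obtained by smoothing a minimum of finitely many explicit functions, chosen by Perron's method. The argument needs no modification, orthogonality estimate, regularization of currents or duality with Gauduchon metrics.

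\medskip\noindent\textbf{R\'esum\'e.}
Nous donnons des preuves courtes de deux th\'eor\`emes de Demailly~: les in\'egalit\'es de Morse holomorphes sont optimales en degr\'e $0$ sur les vari\'et\'es projectives, et en tout degr\'e sur les surfaces projectives. En degr\'e $0$, les m\'etriques s'obtiennent en lissant le minimum d'un nombre fini de fonctions explicites, choisies par la m\'ethode de Perron.

\medskip\noindent\textbf{Mathematics Subject Classification 2020.} 32L10, 32U05, 32F10, 14C20

\medskip\noindent\textbf{Key words.} Holomorphic Morse inequalities, volume, Perron's method, contact set, peak sections.

\section{Main results}

Let $L$ be a holomorphic line bundle on a connected compact complex manifold $X$ of dimension $n$. We write tensor products additively and set $dd^c=\frac{i}{2\pi}\partial\dbar$. The notation $u\in c_1(L)$ means that $u$ is the curvature form of a smooth hermitian metric on $L$. For a real $(1,1)$-form $u$, let $X(u,q)$ be the set where $u$ has signature $(n-q,q)$, and put
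\[
M_q(u)=\int_{X(u,q)}(-1)^qu^n .
\]
These integrals control the following invariants.

\begin{claim}{(1.1) Definition}
For $0\le q\le n$, set
\begin{align*}
\widehat h^q(X,L)&=\limsup_{k\to+\infty}\frac{n!}{k^n}\,h^q(X,kL),\\
\widehat h^{\le q}(X,L)&=\limsup_{k\to+\infty}\frac{n!}{k^n}\sum_{j=0}^q(-1)^{q-j}h^j(X,kL).
\end{align*}
The volume of $L$ is $\Vol(X,L)=\widehat h^0(X,L)$.
\end{claim}

\begin{claim}{(1.2) Theorem {\rm(holomorphic Morse inequalities, \cite{Dem85})}}
For every $q$,
\[
{\rm(i)}\quad \widehat h^q(X,L)\le\inf_{u\in c_1(L)}M_q(u),
\qquad
{\rm(ii)}\quad \widehat h^{\le q}(X,L)\le\inf_{u\in c_1(L)}\sum_{j=0}^q(-1)^{q-j}M_j(u).
\]
\end{claim}

Like the vanishing theorem of Andreotti and Grauert \cite{AG62}, these inequalities lead from curvature to cohomology. Demailly \cite{Dem11} obtained two results in the opposite direction, and our purpose is to simplify their proofs. The main one concerns the volume.

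\begin{claim}{(1.3) Theorem {\rm(\cite{Dem11})}}
If $X$ is projective, every holomorphic line bundle $L$ on $X$ satisfies
\[
\Vol(X,L)=\inf_{u\in c_1(L)}\int_{X(u,0)}u^n .
\]
\end{claim}

The original proof takes an approximate Zariski decomposition on a blow-up of $X$, applies the orthogonality estimate of \cite{BDPP13}, solves a Laplace equation, and brings the resulting form back to $X$. A more direct route, valid for all real $(1,1)$-classes on K\"ahler manifolds, was found recently by Liu, Ma, Marinescu and Qin \cite[Prop.~5.3]{LMMQ26}. It combines a scalar trace equation with Tosatti's Hahn-Banach argument for currents and Gauduchon metrics \cite[Prop.~2.3]{Tos26}, which uses the weak semicontinuity of $T\mapsto T_{\rm ac}^n$. To reach sections of $L$ one then needs Boucksom's formula $\Vol(X,L)=\sup_T\int_XT_{\rm ac}^n$ \cite{Bou02}, and hence regularization of currents and singular Morse inequalities.

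We rely instead on the next statement, which holds on any compact complex manifold. Let $u_+^n$ denote the form equal to $u^n$ on $X(u,0)$ and to $0$ elsewhere. Its density is the product of the positive parts of the eigenvalues of $u$, so $u^n_+$ is a \emph{continuous and nondecreasing} function of $u$. A function $\psi$ is called $\theta$-psh if $\psi+\rho$ is plurisubharmonic whenever $\theta=dd^c\rho$ locally; we allow $\psi\equiv-\infty$.

\begin{claim}{(1.4) Proposition}
For every smooth closed real $(1,1)$-form $\theta$ on $X$, there is a $\theta$-psh function $\psi\le0$ such that
\[
\inf_{f\in C^\infty(X,\mathbb R)}\int_X(\theta+dd^cf)_+^n\le\int_{\{\psi=0\}}\theta_+^n .
\]
\end{claim}

The proof, in section~2, uses three things: (a) the concavity of a smoothed minimum; (b) dominated convergence; (c) the definition of subharmonicity by harmonic majorants. When $X$ is projective and $\theta\in c_1(L)$, the right hand side is at most $\Vol(X,L)$, and Theorem~1.3 follows. This last bound is already known from Berman's work \cite{Ber09}. So as not to depend on the regularity theory developed there, we prove it directly in section~3 from the standard $L^2$ estimate. Demailly's second result deals with all degrees in dimension~$2$.

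\begin{claim}{(1.5) Theorem {\rm(\cite{Dem11})}}
If $X$ is a projective surface, then for every $L$ and for $q=0,1,2$ the upper limits in {\rm(1.1)} are limits, and equality holds in {\rm(1.2)~(i)} and {\rm(ii)}.
\end{claim}

We show in section~4 that harmonic representatives for suitable K\"ahler metrics approach all these infima at once. No analysis near exceptional curves is required.

\begin{claim}{(1.6) Remark}\upshape
Several ideas below are borrowed. That a lower envelope of supersolutions should be a subsolution is the principle of Perron's method; see \cite{GLZ19} for complex Monge-Amp\`ere equations, and \cite{Slo84} for the related duality between psh and $(n-1)$-psh functions. Up to sign, our barriers are a weak form of the $n$-convex functions with corners of \cite{DF85}. Finite maxima of local potentials are used for another purpose in \cite[Prop.~2.1]{Tos26}. Section~3 follows the peak section method of \cite{Tia90} and \cite{Ber09}, with a density argument in place of Berman's $C^{1,1}$ estimate. The use of a form of constant trace together with the arithmetic-geometric mean inequality in section~4 comes from \cite[\S3]{Dem11}. What we add is mainly the observation that finite minima are admissible competitors for $M_0$, so that Perron's method applies to the infimum in Theorem~1.3.
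\end{claim}

\section{The lower envelope of barriers}

Fix $\theta$ as in Proposition~1.4 and write $\theta_f=\theta+dd^cf$.

\begin{claim}{(2.1) Definition}
A barrier is a function $\varphi=\min(f_0,\dots,f_N)$, $N\ge0$, where the $f_j$ are smooth real functions on $X$, $f_0=0$, and
\[
(\theta_{f_j})_+^n=0\quad\text{on }\{f_j=\varphi\},\qquad 1\le j\le N .
\]
\end{claim}

The zero function is a barrier. The minimum of two barriers is a barrier, because the sets $\{f_j=\varphi\}$ can only shrink when functions are added to the list.

\begin{claim}{(2.2) Lemma}
Every barrier $\varphi$ satisfies
$\displaystyle\ \inf_{f\in C^\infty(X,\mathbb R)}\int_X(\theta_f)_+^n\le\int_{\{\varphi=0\}}\theta_+^n$.
\end{claim}

\begin{proof}
For $s>0$, consider the smooth function $\varphi_s=-\frac1s\log\sum_je^{-sf_j}$. It is a concave function of $(f_0,\dots,f_N)$, whose partial derivatives $t_j=e^{-sf_j}/\sum_ie^{-sf_i}$ are positive and have sum $1$. Hence
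\[
\theta_{\varphi_s}\le v_s:=\sum_jt_j\,\theta_{f_j},
\]
and the forms $v_s$ are uniformly bounded. As $s\to+\infty$, we have $t_i\to0$ on $\{f_i>\varphi\}$. Moreover $\theta_{f_i}=\theta_{f_j}$ almost everywhere on $\{f_i=f_j\}$. Indeed, for a smooth real function $g$ the set $\{g=0,\ dg\ne0\}$ is a hypersurface and has measure zero, and we apply this to $f_i-f_j$ and to its first derivatives. Therefore $v_s\to\theta_{f_j}$ almost everywhere on $\{f_j=\varphi\}$, for each $j$. By (2.1) and dominated convergence,
\[
\int_X(\theta_{\varphi_s})_+^n\le\int_X(v_s)_+^n\longrightarrow\int_{\{\varphi=0\}}\theta_+^n .\qedhere
\]
\end{proof}

\begin{claim}{(2.3) Lemma}
The pointwise infimum $\psi$ of all barriers is $\theta$-psh.
\end{claim}

\begin{proof}
We have $\psi\le0$, and $\psi$ is upper semicontinuous as an infimum of continuous functions. Work in a chart where $\theta=dd^c\rho$, and take a closed disc $\Delta$ in a complex line. In suitable affine coordinates $z=(z_1,z')$ we have $\Delta=\{|z_1|\le1,\ z'=0\}$. Let $p(z_1)$ be a harmonic polynomial such that $\psi+\rho<p$ on the boundary circle. We must show that $\psi+\rho\le p$ on $\Delta$. Put
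\[
P=\{|z_1|\le1,\ |z'|\le r\},\qquad f=p(z_1)-\rho+C|z'|^2 .
\]
For $r>0$ small, semicontinuity gives $\psi<p-\rho$ on $P\cap\{|z_1|=1\}$. We then take $C>0$ so large that $f>0$ on $P\cap\{|z'|=r\}$. Thus $\psi<f$ on $\partial P$. Since $\partial P$ is compact and barriers are stable under finite minima, some barrier $\varphi$ satisfies $\varphi<f$ on $\partial P$, hence on $U\smallsetminus P$ for some neighborhood $U$ of $P$.

Let $0\le\chi\le1$ be smooth with compact support in $U$ and equal to $1$ near $P$. The function $g=\chi f+1-\chi$ is smooth on $X$, and $g>\varphi$ outside $P$. On $P$ the form $\theta_g=C\,dd^c|z'|^2$ is degenerate. So $\min(\varphi,g)$ is a barrier, and $\psi\le g$. On $\Delta$ this reads $\psi+\rho\le p$.
\end{proof}

\begin{proof}[Proof of Proposition 1.4]
Take $\psi$ as in Lemma~2.3. As $\varphi$ ranges over the barriers, the compact sets $\{\varphi=0\}$ form a family stable under finite intersections, whose intersection is $\{\psi=0\}$. Every open set $W\supset\{\psi=0\}$ therefore contains one of them. Lemma~2.2 gives $\inf_f\int_X(\theta_f)^n_+\le\int_W\theta_+^n$, and we take the infimum over $W$.
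\end{proof}

\section{Proof of the volume formula}

Theorem~1.3 is an immediate consequence of (1.2)~(i), Proposition~1.4 and the following inequality.

\begin{claim}{(3.1) Proposition {\rm(cf.\ \cite{Ber09})}}
Let $X$ be projective, let $\theta\in c_1(L)$, and let $\psi\le0$ be $\theta$-psh. Put $K=\{\psi=0\}$. Then $\int_K\theta_+^n\le\Vol(X,L)$.
\end{claim}

\begin{proof}
We may suppose $\psi\not\equiv-\infty$. Fix an ample line bundle $A$ and a K\"ahler form $\omega\in c_1(A)$. It is enough to treat the case
\[
\theta+dd^c\psi\ge\omega .
\]
Indeed, that case applied to $(mL+A,\,m\theta+\omega,\,m\psi)$ yields $\int_K\theta_+^n\le m^{-n}\Vol(X,mL+A)$, and the right hand side tends to $\Vol(X,L)$ as $m\to+\infty$ by continuity of the volume \cite[2.2.44]{Laz04}.

Give $L$ a smooth metric of curvature $\theta$. Put $dV=\omega^n/n!$, and $\|s\|^2=\int_X|s|^2dV$ for sections of $kL$. We use two textbook facts.
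\begin{itemize}
\item[(A)] (The $L^2$ estimate, \cite{Dem82}, for the bundle $kL-K_X$.) There is a constant $C$ such that, for $k$ large, every $\dbar$-closed $(0,1)$-form $g$ with values in $kL$ can be written $g=\dbar v$ with
\[
\int_X|v|^2e^{-k\psi}dV\le\frac Ck\int_X|g|^2e^{-k\psi}dV,
\]
provided that the right hand side is finite.
\item[(B)] (\cite[Th.~4.4.5]{Hor90}.) If $\phi$ is psh on the unit ball of $\mathbb C^n$, with $\phi(0)=0$ and $\phi<1$, then $\int_{|\zeta|<1/2}e^{-\phi}$ is bounded by a constant depending only on $n$.
\end{itemize}

Let $B_k=\sum_j|s_j|^2$, where $(s_j)$ is an orthonormal basis of $H^0(X,kL)$. Then $\int_XB_k\,dV=h^0(X,kL)$, and $|s(x)|^2\le B_k(x)\|s\|^2$ for every holomorphic section $s$. By Fatou's lemma and Lebesgue's density theorem, it suffices to prove
\begin{equation}
\liminf_{k\to+\infty}k^{-n}B_k(x)\ge\lambda_1\cdots\lambda_n\tag{3.2}
\end{equation}
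at each density point $x$ of $K$ where the eigenvalues $\lambda_1\le\dots\le\lambda_n$ of $\theta$ with respect to $\omega$ are positive.

Choose coordinates $z$ centered at $x$ and a holomorphic frame $\tau$ of $L$ such that
\[
\omega(x)=\frac i2\sum dz_j\wedge d\overline z_j,\qquad
|\tau|^2=e^{-Q(z)+O(|z|^3)},\qquad Q(z)=\pi\sum\lambda_j|z_j|^2 .
\]
Put $w=\sqrt k\,z$ and $\psi_k(w)=k\psi(w/\sqrt k)$, and fix $R\ge1$. From now on the constants $C$ are independent of $k$ and $R$, and $k$ is large in terms of $R$. We claim that
\begin{equation}
\int_{|w|\le2R}e^{-\psi_k}\le CR^{2n}.\tag{3.3}
\end{equation}
To see this, take $0<r<1$ such that $\psi+r^{-2}|z|^2$ is psh near $x$. Cover $\{|w|\le2R\}$ by at most $CR^{2n}$ open balls of radius $r/4$, independent of $k$. Since $x$ is a density point of $K$, for $k$ large each of them contains a zero $a$ of $\psi_k$, and so lies in the ball $B(a,r/2)$. Fact (B), applied to $\phi(\zeta)=\psi_k(a+r\zeta)+|\zeta|^2$, gives $\int_{B(a,r/2)}e^{-\psi_k}\le C$. Summing over the balls proves (3.3).

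Let $0\le\chi\le1$ be smooth, equal to $1$ for $|w|\le R$ and to $0$ for $|w|\ge2R$, with $|d\chi|\le2$. The smooth section $\sigma_k=\chi(\sqrt k\,z)\,\tau^k$ of $kL$ satisfies
\[
|\sigma_k(x)|=1,\qquad
\lim_{k\to+\infty}k^n\|\sigma_k\|^2=\int_{\mathbb C^n}\chi^2e^{-Q}\le\frac1{\lambda_1\cdots\lambda_n}.
\]
The form $\dbar\sigma_k$ is supported in $\{R\le|w|\le2R\}$, where $|\dbar\sigma_k|^2\le Ck\,e^{-\pi\lambda_1R^2}$. Using (A), (3.3) and $\psi\le0$, we find a solution of $\dbar v_k=\dbar\sigma_k$ with
\[
k^n\|v_k\|^2\le CR^{2n}e^{-\pi\lambda_1R^2}.
\]
As $v_k$ is holomorphic on $\{|w|<1\}$, the mean value inequality gives $|v_k(x)|^2\le Ck^n\|v_k\|^2$. Hence $|v_k(x)|$ and $k^{n/2}\|v_k\|$ are both bounded by a number $\varepsilon_R$ which tends to $0$ as $R\to+\infty$. For $R$ large, the holomorphic section $\sigma_k-v_k$ shows that
\[
\liminf_{k\to+\infty}k^{-n}B_k(x)\ge
\left(\frac{1-\varepsilon_R}{(\lambda_1\cdots\lambda_n)^{-1/2}+\varepsilon_R}\right)^2 .
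\]
Letting $R\to+\infty$ gives (3.2). This proves Proposition~3.1 and Theorem~1.3.
\end{proof}

\section{Higher cohomology on a projective surface}

We now prove Theorem~1.5. Recall Zariski's decomposition (\cite{Zar62}, \cite[2.3.19 and 2.3.22]{Laz04}): a big $\mathbb Q$-divisor $D$ on a smooth projective surface is a sum $P+N$ of $\mathbb Q$-divisors, with $P$ nef, $N$ effective and
\begin{equation}
D\cdot P=P^2=\Vol(X,D).\tag{4.1}
\end{equation}

Put $V_\pm=\Vol(X,\pm L)$. The upper limit defining a volume is a limit; this is trivial when the volume is $0$, and is \cite[11.4.7]{Laz04} otherwise. By Serre duality,
\[
h^2(X,kL)=h^0(X,K_X-kL)=h^0(X,-kL)+O(k),
\]
where the last equality follows from the restriction sequences once $K_X$ is written as a difference of two smooth curves. With the Riemann-Roch formula, we see that all the upper limits in (1.1) are limits, and that
\[
\widehat h^0(X,L)=V_+,\qquad\widehat h^1(X,L)=V_++V_--L^2,\qquad\widehat h^2(X,L)=V_- .
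\]
Similarly, $M_1(u)=M_0(u)+M_2(u)-L^2$ for all $u\in c_1(L)$. It is therefore enough to find, for each $\varepsilon>0$, one form $u\in c_1(L)$ with
\begin{equation}
M_0(u)\le V_++\varepsilon,\qquad M_2(u)\le V_-+\varepsilon.\tag{4.2}
\end{equation}
Indeed, by (1.2)~(i) such a form satisfies $0\le M_q(u)-\widehat h^q(X,L)\le2\varepsilon$ for $q=0,1,2$ simultaneously, and $\varepsilon\to0$ gives equality in both (1.2)~(i) and (ii). Since $M_2(u)=M_0(-u)$, problem (4.2) is the same for $L$ and for $-L$.

Let $\omega$ be a K\"ahler form whose class $\kappa$ satisfies $L\cdot\kappa\ge0$, and let $u$ be the $\omega$-harmonic representative of $c_1(L)$. Then $u\wedge\omega$ is harmonic, so $u\wedge\omega=c\,\omega^2$ with $c=L\cdot\kappa/\kappa^2\ge0$. The two eigenvalues of $u$ have sum $2c$. They cannot both be negative, and their product is at most $c^2$. Hence
\begin{equation}
M_2(u)=0,\qquad M_0(u)\le\frac{(L\cdot\kappa)^2}{\kappa^2}.\tag{4.3}
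\end{equation}

If $L\cdot\kappa=0$ for some K\"ahler class, this proves (4.2). Otherwise $L\cdot\kappa$ has constant sign on the K\"ahler cone, and after changing $L$ into $-L$ if necessary we may assume that it is positive. Then $L$ is pseudo-effective, the nef and pseudo-effective cones of a surface being dual. Let $A$ be ample. For rational $t>0$ the class $D=L+tA$ is big, and by continuity $\Vol(X,D)<V_++\varepsilon$ if $t$ is small. Write $D=P+N$ as in (4.1), and take the K\"ahler class $\kappa=c_1(P+\delta A)$, $\delta>0$. Since $0\le L\cdot P\le D\cdot P=P^2$ and $P^2>0$, we get
\[
\lim_{\delta\to0}\frac{(L\cdot\kappa)^2}{\kappa^2}=\frac{(L\cdot P)^2}{P^2}\le P^2<V_++\varepsilon .
\]
For $\delta$ small, (4.3) now implies (4.2), and Theorem~1.5 is proved.\qed

\end{document}
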